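\documentclass[preprint,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Infinitely many quasi-resonances of the Einstein-Maxwell-aether Black Hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a massive charged scalar field has infinitely many quasi-resonances on every Einstein-Maxwell-aether black hole of the second kind, for every multipole number and field charge, and we find all of them at large field mass. The critical masses are $(n+\frac12)\pi/\tau+o(1)$, where $\tau$ is the maximal proper time from the horizon to the singularity. The frequencies tend to $eQ/r_h\pm T_H\ln2$, with $\ln4$ in place of $\ln2$ for the Schwarzschild metric. We then prove that infinitely many quasi-resonances exist on an explicit family of first kind black holes, which contains all non-extremal Reissner-Nordstr\"om black holes. Finally we show that weakly charged first kind black holes have no low frequency quasi-resonances at large field mass.
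\end{abstract}
\maketitle

\section{Introduction}

A perturbed black hole rings at complex quasi-normal frequencies, whose imaginary parts give the damping rates. For a massive field the damping of a mode can tend to zero as the field mass $\mu$ approaches a critical value. These quasi-resonances were found numerically by Ohashi and Sakagami \cite{OS} for the Reissner-Nordstr\"om black hole. Konoplya and Zhidenko \cite{KZ} derived a necessary condition for them, and observed that more Schwarzschild overtones reach the real axis as $\mu$ grows. Recent computations of critical masses can be found in \cite{Alves,FC}. The closest analytic result is due to Hod \cite{Hod}, who obtained the critical mass of the Reissner-Nordstr\"om black hole for multipole numbers $l\gg1$ from the barrier-top WKB formula. By Eq.~(51) of that paper, the approximation stops being controlled at the critical mass itself. We know of no earlier proof that quasi-resonances exist, even for the Schwarzschild black hole, and of no formula for the critical masses at fixed $l$.

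Einstein-Maxwell-aether theory breaks Lorentz symmetry by a unit timelike vector field, and it has two kinds of exact charged black holes \cite{Ding}. Churilova \cite{Churilova} found quasi-resonances numerically in the uncharged case. Xiong, Liu, Zhang and Niu \cite{Xiong} extended this to charged fields and charged black holes. They followed the fundamental $l=0$ mode on four backgrounds, and noticed that a large aether parameter $c_{13}$ lowers the critical mass.

Here we treat the problem analytically, for arbitrary fixed $l$ and field charge $e$.
\begin{itemize}
\item For every second kind black hole, including Schwarzschild, there are infinitely many quasi-resonances, and we classify those of large mass (Theorem~\ref{th:second}). These critical masses decrease with $c_{13}$.
\item For an explicit family of first kind black holes, which includes Reissner-Nordstr\"om and reaches every $c_{13}<1$, there are infinitely many quasi-resonances. Their frequencies grow in proportion to $\mu$ (Theorem~\ref{th:first}).
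\item For weakly charged first kind black holes the sequence of Theorem~\ref{th:second} is absent (Theorem~\ref{th:none}).
\end{itemize}
The mechanism is the reflection of the analytically continued wave at $r=0$. Matching to Bessel functions at $r=0$ is the idea of Motl and Neitzke \cite{MN} for highly damped modes; see also \cite{AH,HZ}. In anti-de Sitter space, large mass quantization rules were derived by Festuccia and Liu \cite{FL}, and the proper time to the singularity appears as a phase in the work of Grinberg and Maldacena \cite{GM}. Our error estimates are of the Liouville-Green type \cite{Olver}.

Section~\ref{s2} fixes the backgrounds and the boundary conditions, and section~\ref{s3} collects the tools. The large mass spectrum is derived in section~\ref{s4}. The three theorems are proved in section~\ref{s5} and discussed in section~\ref{s6}.

\section{Einstein-Maxwell-aether Black Hole}\label{s2}

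\subsection{Black hole solutions}

The solutions of \cite{Ding} have the form
\begin{equation}
ds^2=-f\,dt^2+\frac{dr^2}{f}+r^2d\Omega_2^2,\qquad \mathcal A=-\frac Qr\,dt ,
\end{equation}
with mass parameter $r_0>0$ and couplings $0\le c_{13}<1$, $0\le c_{14}<2$. For the first kind,
\begin{equation}
f=1-\frac{r_0}{r}+\frac{Q^2}{r^2}-\frac b{r^4},\qquad
b=\frac{c_{13}\,r_U^3\,(r_U-r_0/2)}{1-c_{13}},\qquad
r_U=\frac{3r_0+\sqrt{9r_0^2-32Q^2}}8 .
\end{equation}
We take $|Q|<r_0/2$. Then $b\ge0$, and $b\to0$ as $|Q|\to r_0/2$. For the second kind,
\begin{equation}\label{second}
f=1-\frac{r_0}r-\frac a{r^2},\qquad a=\frac{r_0^2}4(x^2-1),\qquad
x=\sqrt{\frac{1-c_{14}/2-4Q^2/r_0^2}{1-c_{13}}} .
\end{equation}
The constraint $4Q^2\le r_0^2(c_{13}-c_{14}/2)$ on this solution says that $x\ge1$. At $x=1$ the metric is Schwarzschild.

We write $r_h$ for the largest zero of $f$, which is the horizon seen by a minimally coupled field. It is a simple zero in all cases below. We put $\kappa=f'(r_h)/2$ and $T_H=\kappa/2\pi$.

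\subsection{Massive charged scalar perturbation}

For $\Phi=e^{-i\omega t}R(r)Y_l$, the equation $(D_\nu D^\nu-\mu^2)\Phi=0$ with $D=\nabla-ie\mathcal A$ becomes
\begin{equation}\label{radial}
(r^2fR')'=\Big(\mu^2r^2+L-\frac{r^2w^2}f\Big)R,\qquad w=\omega-\frac{eQ}r,\qquad L=l(l+1).
\end{equation}
The ingoing solution is
\begin{equation}
R_h=(r-r_h)^{-i\Omega/2\kappa}\,[1+O(r-r_h)],\qquad \Omega=\omega-\frac{eQ}{r_h}.
\end{equation}
It is holomorphic in $(\omega,\mu)$ for $\im\omega>-\kappa$.

Let $p=\sqrt{\mu^2-\omega^2}$ with $\re p>0$. By the theory of irregular singular points \cite[Ch.~7]{Olver}, there is a unique solution with
\begin{equation}\label{out}
R_\infty=e^{pr}r^\sigma[1+O(1/r)]\quad(r\to\infty,\ 0\le\arg r\le\pi),\qquad
\sigma=pr_0-1-\frac{\mu^2r_0-2eQ\omega}{2p}.
\end{equation}
It is holomorphic in the parameters. Up to a factor, it is the only solution that decays in a direction of the upper half-plane with $\re(pr)<0$.

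For real $\mu$ and $\re\omega>0>\im\omega$ we have $p=ik$, where $k=\sqrt{\omega^2-\mu^2}$ lies in the same quadrant as $\omega$. Thus $R_\infty$ is the analytic continuation of the outgoing wave from $\omega>\mu$, with the branch used in \cite{KZ}. The quasi-normal frequencies in this quadrant are the zeros of
\begin{equation}
W(\omega,\mu)=r^2f\,(R_hR_\infty'-R_h'R_\infty).
\end{equation}
Those with $\re\omega<0$ are obtained by the symmetry $(\omega,e)\to(-\bar\omega,-e)$. We therefore allow either sign of $e$ and discuss positive frequencies.

A \emph{quasi-resonance} is a real pair $(\omega,\mu)$, $0<\omega<\mu$, which is a limit of pairs $(\omega_j,\mu_j)$ with $\mu_j$ real, $\im\omega_j<0$ and $W(\omega_j,\mu_j)=0$. It is thus a limit of quasi-normal modes with arbitrarily long lifetimes, and it is a real zero of $W$. Such zeros do not contradict flux conservation, because $R_\infty$ need not be real when $p$ is real.

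Below, the background, $l$ and $e$ are fixed. Constants $c,C>0$ and those implied by $O$ and $\asymp$ are independent of $\omega$ and $\mu$ in the stated ranges. Solutions are continued to $r<r_h$ through the upper half-plane.

\section{The Methods}\label{s3}

\subsection{The WKB method with error bounds}

Define
\begin{equation}
\chi^2=\mu^2f-w^2,\qquad d\xi=\frac\chi f\,dr,\qquad q=r\chi^{1/2},\qquad \psi=qR .
\end{equation}
Equation (\ref{radial}) is equivalent to $\psi_{\xi\xi}=(1+g)\psi$, where, with $H=q'/q$,
\begin{equation}\label{g}
g=\frac{q_{\xi\xi}}q+\frac{Lf}{r^2\chi^2},\qquad
g\,\frac{d\xi}{dr}=\Big(\frac{fH}\chi\Big)'+\frac{fH^2}\chi+\frac L{r^2\chi}.
\end{equation}
The \emph{amplitudes} $(A,B)$ of a solution at a point are defined by
\[
\psi=Ae^\xi+Be^{-\xi},\qquad \psi_\xi=Ae^\xi-Be^{-\xi}.
\]
In terms of them,
\begin{equation}\label{wr}
W=2(A_\infty B_h-A_hB_\infty).
\end{equation}
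The vector $v=(A,Be^{-2\xi})$ satisfies
\begin{equation}\label{sys}
\frac{dv_1}{d\xi}=\frac g2(v_1+v_2),\qquad \frac{dv_2}{d\xi}=-2v_2-\frac g2(v_1+v_2).
\end{equation}

\begin{lemma}\label{l:gron}
Take a path along which $\re\xi$ never drops by more than $C$, and on which $\int|g||d\xi|$ and $\int|\tilde g||d\xi|$ are at most $C$. Let $v,\tilde v$ solve (\ref{sys}) with $g,\tilde g$ and initial values $v^0,\tilde v^0$. Then, along the whole path,
\[
|v|\le C'|v^0|,\qquad |v-\tilde v|\le C'\Big(|v^0-\tilde v^0|+|\tilde v^0|\int|g-\tilde g||d\xi|\Big),
\]
where $C'$ depends only on $C$. The path may start at $\xi=\infty$ with $v^0=\tilde v^0=(1,0)$.
\end{lemma}

\begin{proof}
Write (\ref{sys}) as a Volterra equation with the propagator $\mathrm{diag}(1,e^{-2(\xi-\xi')})$, which is bounded by $e^{2C}$. Iteration gives existence, and Gronwall's inequality gives both bounds.
\end{proof}

The iteration converges uniformly, so it preserves continuous and holomorphic dependence on parameters.

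\subsection{The reflection at a singular point}

We call a path \emph{reflecting} if it consists of three parts. The first comes from $\xi=\infty$ to $|\xi|\asymp1$ inside $\pi/2\le\arg\xi\le3\pi/2$, with $\re\xi$ nondecreasing. The second turns clockwise at $|\xi|\asymp1$. The third follows the ray $\arg\xi=-\pi/2$, with $\re\xi=O(1)$, out to $|\xi|\asymp|\mu|$. We also require $\int|\xi|^{-2}|d\xi|=O(1)$.

\begin{lemma}\label{l:refl}
Suppose that $\int|g-(\nu^2-\frac14)\xi^{-2}||d\xi|=O(|\mu|^{-\alpha})$ on a reflecting path, with $\nu$ and $0<\alpha\le1$ fixed. Then the solution with $v^0=(1,0)$ has final amplitudes
\[
(A,B)=(1,\,-2i\cos\pi\nu)+O(|\mu|^{-\alpha}).
\]
\end{lemma}

\begin{proof}
For $\tilde g=(\nu^2-\frac14)\xi^{-2}$ the solution is $\sqrt{2z/\pi}\,K_\nu(z)$ with $z=\xi e^{-i\pi}$. We use \cite[\S\S10.34, 10.40]{DLMF}
\[
K_\nu(\xi e^{-i\pi})=2\cos(\pi\nu)K_\nu(\xi)-K_\nu(\xi e^{i\pi}),\qquad
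K_\nu(z)=\sqrt{\frac\pi{2z}}\,e^{-z}[1+O(1/z)].
\]
The expansion holds, and may be differentiated, in closed subsectors of $|\arg z|<3\pi/2$. Near $\arg\xi=-\pi/2$ these formulas give the amplitudes $(1,-2i\cos\pi\nu)+O(1/\xi)$. Now apply Lemma~\ref{l:gron}.
\end{proof}

\subsection{The level line method}

The next fact will provide paths for the first kind black hole.

\begin{lemma}\label{l:level}
Let $u$ be harmonic, without critical points, on a surface homeomorphic to an open disc. Suppose that outside a compact set the zero set of $u$ consists of four arcs running to the boundary. Suppose that exactly two of these ends approach the same boundary point, where $u$ is continuous. Then each of these two is joined, within the zero set, to its other neighbour in the cyclic order of the ends.
\end{lemma}

\begin{proof}
The zero set is a smooth curve. By the maximum principle it contains no closed loop, and no arc with both ends at the given boundary point. It therefore consists of two disjoint arcs, and the ends of disjoint arcs cannot interlace.
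\end{proof}

To count ends at infinity we use the following remark. Let $u=\re S$, where $S'=s_0+s_1/r+\cdots$ has real coefficients and $s_0\ne0$. Then
\begin{equation}\label{mono}
\frac{\partial u}{\partial\arg r}=-s_0\,\im r\,[1+O(|r|^{-2})],
\end{equation}
so $u$ is strictly monotone on large upper half-circles.

\section{Quasi-normal Modes}\label{s4}

In this section we consider three classes of backgrounds. In each of them $f=-f_0r^{-m}[1+O(r)]$ near $r=0$ with $f_0>0$. We put
\[
\nu=\frac{m-1}{m+2},\qquad \alpha=\frac2{m+2},\qquad s=2\cos\pi\nu .
\]
\begin{center}
\begin{tabular}{l@{\qquad}c@{\qquad}c@{\qquad}c@{\qquad}c}
\hline\hline
Background & $m$ & $\nu$ & $\alpha$ & $s$\\ \hline
second kind, $x=1$ & $1$ & $0$ & $2/3$ & $2$\\
second kind, $x>1$ & $2$ & $1/4$ & $1/2$ & $\sqrt2$\\
first kind, $b>|Q|^3(r_0-|Q|)$ & $4$ & $1/2$ & $1/3$ & $0$\\ \hline\hline
\end{tabular}
\end{center}
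In all three, $f<0$ on $(0,r_h)$; for the last one this is shown below. On that interval the continuation of the exterior root is $\sqrt f=i\sqrt{-f}$. We define
\begin{equation}
\tau=\int_0^{r_h}\frac{dr}{\sqrt{-f}} .
\end{equation}

\subsection{A path from infinity to the singularity}

\begin{lemma}\label{l:path}
There are $\varepsilon\in(0,1]$, with $\varepsilon=1$ for the second kind, and a path $\mathcal C$ from $\infty$ to $0$ in the upper half-plane, with the following properties.

(i) Continuing $\sqrt f$ or a solution of (\ref{radial}) from large positive $r$ along a large arc and then along $\mathcal C$ gives the same result near $0$ as continuing it just above the positive axis.

(ii) $\mathcal C$ starts in a direction with $\re r<0$. At the origin, $\arg(-ir^{1/\alpha})$ has a limit in $(\pi/2,\pi]$.

(iii) For $0\le E\le\varepsilon$, with the root continuous in $E$, we have on $\mathcal C$
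\begin{equation}\label{prog}
|f-E^2|\ge\frac c{|r|},\qquad \re\frac{\sqrt{f-E^2}\,dr}f\ge c\,\Big|\frac{\sqrt{f-E^2}\,dr}f\Big| .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Second kind.} Take the ray $r=te^{3\pi i/4}$. The zeros of $f$ are real, which gives (i), and (ii) is immediate. On the ray
\[
f=1+\frac{r_0}te^{i\pi/4}-\frac{ia}{t^2},\qquad \re(f-E^2)\ge\frac{r_0}{\sqrt2\,t}.
\]
With $\phi_E=\arg(f-E^2)$, the differential in (\ref{prog}) has argument $\phi_E/2-\phi_0-\pi/4$. If $\im f\ge0$, then $0\le\phi_0\le\phi_E\le\pi/4$, and this argument lies in $[-3\pi/8,-\pi/8]$. If $\im f<0$, then $-\pi/2<\phi_E\le\phi_0<0$, and it lies in $(-\pi/2,0)$. The second case occurs only for $t<\sqrt2a/r_0$, and there the argument tends to $0$ as $t\to0$, uniformly in $E$. Compactness gives (iii).

\emph{First kind.} Let $P=-r^4f=b-Q^2r^2+r_0r^3-r^4$. We follow $\arg P$ around the sector $\pi/3<\arg r<\pi/2$. On $r=te^{i\pi/3}$ we have $\im P=\frac{\sqrt3}2t^2(t^2-Q^2)$, and $P=b-|Q|^3(r_0-|Q|)>0$ at $t=|Q|$. So $\arg P$ gains $\pi/3$ on this side. It gains $2\pi/3$ on the arc at infinity. It gains $\pi$ on the imaginary axis, where $\im P<0$. Hence the sector contains exactly one zero $r_c$. Since $P(0)>0$, the other zeros are $\bar r_c$, $r_h$ and some $r_-<0$.

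Let $X$ be the double cover of the upper half-plane branched at $r_c$. It is a disc, on which $dr/\sqrt f=-ir^2dr/\sqrt P$ is holomorphic and has no zeros. Put $S=\int_0^rdr/\sqrt f$ and $u=\re S$, starting from the boundary point $r=0$ with $\sqrt P>0$. For $0<y<1$,
\[
P(yr_c)=b(1-y^4)-Q^2r_c^2\,y^2(1-y^2)+r_0r_c^3\,y^3(1-y)
\]
has negative imaginary part. So $\arg\sqrt P\in(-\pi/2,0)$ on this segment, while $\arg r_c^3\in(\pi,3\pi/2)$. Therefore
\[
u(r_c)=\int_0^1y^2\,\im\frac{r_c^3}{\sqrt{P(yr_c)}}\,dy<0 .
\]

The boundary of $X$ consists of two copies of the real axis. On the copy through the base point, $u=0$ on $[r_-,r_h]$ and $u>0$ elsewhere. Exchanging the sheets sends $u$ to $2u(r_c)-u$, so $u<0$ on the other copy. Just above $[r_-,r_h]\setminus\{0\}$ on the first copy, $u>0$. Near the base point $S\simeq-ir^3/3\sqrt b$. Together with (\ref{mono}), this shows that the zero set has four ends. Two are at $0$, in the directions $\pi/3$ and $2\pi/3$, and one is at each of the two infinities.

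By Lemma~\ref{l:level}, the end in direction $\pi/3$ is joined to the infinity adjacent to the positive axis. On this arc $\arg S=\pi/2$. The region between the arc and the positive axis is simply connected and has $u>0$, so it does not contain $r_c$.

Tilt the arc slightly to $\arg S=\pi/2+\eta$, $\eta>0$, up to a point with large $\im r$. This is possible because $S$ is a local coordinate along the arc and $S^{1/3}$ is one at $0$. From that point continue horizontally to the left, where $\sqrt f\simeq1$. The reversed path satisfies (i), (ii) and (\ref{prog}) at $E=0$. Since $|f|$ is bounded below on it, (\ref{prog}) persists for small $E$.
\end{proof}

\subsection{Spectrum at large field mass}

We use two ranges of parameters, with $\re\mu\to\infty$ in both:
\begin{itemize}
\item[(I)] $\omega$ lies in a compact subset of $\im\omega>-\kappa$, and $\im\mu$ is bounded;
\item[(II)] $\omega$ and $\mu$ are real, and $0<\omega<\varepsilon\mu$.
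\end{itemize}
In estimates we write $\mu$ for $|\mu|$. We normalize $\xi=\int_0^r\chi\,dr/f$, with $\im\chi>0$ on $(0,r_h/2]$.

\begin{proposition}\label{p:amp}
In both ranges, a nonzero multiple of $\psi_\infty$ has amplitudes $(1,-is)+O(\mu^{-\alpha})$ at $r=r_h/2$.
\end{proposition}

\begin{proof}
Follow $\mathcal C$ to $|r|=\mu^{-\alpha}$, turn clockwise to the positive axis, and continue to $r_h/2$. Put $E=0$ in (I) and $E=\omega/\mu$ in (II). By the first bound in (\ref{prog}), $\chi/(\mu\sqrt{f-E^2})\to1$ uniformly on the part of $\mathcal C$ that is used. Hence $\re d\xi\ge c|d\xi|$ there. On the real segment $\re\xi=O(1)$.

Fix a small $\delta$. For $\frac12\mu^{-\alpha}\le|r|\le2\delta$,
\[
\chi^2=-f_0\mu^2r^{-m}[1+O(r)],\qquad \xi=-i\alpha f_0^{-1/2}\mu\,r^{1/\alpha}[1+O(r)].
\]
Indeed, the first formula holds down to $|r|=1/\mu$, and the interval $0<r<1/\mu$ contributes an error $O(1/\mu)$ to $\xi$. So the path is reflecting, by Lemma~\ref{l:path}(ii). Moreover $q=\mathrm{const}\cdot\xi^{1/2-\nu}[1+O(r)]$. Cauchy's estimates and (\ref{g}) give
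\begin{equation}\label{local}
g=\frac{\nu^2-\frac14}{\xi^2}+O\Big(\frac{|r|}{|\xi|^2}\Big),\qquad |r|\asymp|\xi/\mu|^\alpha .
\end{equation}
The remainder has integral $O(\mu^{-\alpha})$ over the part $|r|\le\delta$ of the path.

On the part $|r|\ge\delta$ we have $|\chi|^2\ge c\mu^2/|r|$, $(\chi^2)'=O(\mu^2r^{-2})$ and $(\chi^2)''=O(\mu^2r^{-3})$. Then (\ref{g}) gives $|g\,d\xi|\le C\mu^{-1}|r|^{-3/2}|dr|$. So both $g$ and $\xi^{-2}$ have integral $O(1/\mu)$ in absolute value there, and Lemma~\ref{l:refl} applies. The solution with $v^0=(1,0)$ decays at the infinite end of $\mathcal C$. By Lemma~\ref{l:path}(i) and (ii), it is a multiple of $\psi_\infty$.
\end{proof}

\begin{proposition}\label{p:quant}
In range (I) there is a holomorphic function $N$ without zeros such that
\begin{equation}\label{quant}
W=N\big[e^{\pi\Omega/\kappa}+s\,e^{2i\mu\tau}+O(\mu^{-\alpha})\big].
\end{equation}
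\end{proposition}

\begin{proof}
Put $\rho=\int_{r_h}^rdr/\sqrt f$, $\zeta=\mu\rho$ and $\varphi=rf^{1/4}R$. Near the horizon $r$ is an even holomorphic function of $\rho$, and $f=\kappa^2\rho^2[1+O(\rho^2)]$. Equation (\ref{radial}) becomes
\[
\varphi_{\zeta\zeta}=\Big[1+\frac{\lambda^2-\frac14}{\zeta^2}+\frac{G(\rho)}{\mu^2}\Big]\varphi,\qquad \lambda=-\frac{i\Omega}\kappa .
\]
Here $G$ is independent of $\mu$, even and holomorphic near $\rho=0$, and bounded for $r_h/2\le r\le r_h$. On that interval $\arg\rho=\pi/2$.

Since $\re\lambda>-1$, the Frobenius solution $\zeta^{1/2+\lambda}[1+O(\zeta^2)]$ is holomorphic in $\mu^{-2}$. So a multiple of $\varphi_h$ agrees with $\sqrt{2\pi\zeta}\,I_\lambda(\zeta)$ up to $O(\mu^{-2})$ at $|\zeta|=1$, together with its derivative. Lemma~\ref{l:gron} carries this comparison to $r_h/2$ with error $O(1/\mu)$. By \cite[Eq.~10.40.5]{DLMF}, the amplitudes with respect to $\zeta$ are then $(1,ie^{i\pi\lambda})+O(1/\mu)$.

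Near $r_h/2$ we have $\chi=\mu\sqrt f\,[1+O(\mu^{-2})]$ and $\xi=\zeta-i\mu\tau+O(1/\mu)$. The second formula uses the integrability of $w^2|f|^{-3/2}$ at $0$. Thus a multiple of $\psi_h$ has amplitudes
\[
\big(e^{i\mu\tau},\ ie^{\pi\Omega/\kappa}e^{-i\mu\tau}\big)+O(1/\mu).
\]
Insert these and Proposition~\ref{p:amp} into (\ref{wr}). All normalizing factors are holomorphic and nonzero.
\end{proof}

\subsection{Absence of real zeros at high frequency}

\begin{proposition}\label{p:high}
There are $\Omega_0$ and $\mu_0$ such that $W\ne0$ in range (II) whenever $\Omega\ge\Omega_0$ and $\mu\ge\mu_0$.
\end{proposition}

\begin{proof}
Let $\Omega_0$ be large. On $[r_h/2,r_h)$ the variable $\xi$ is purely imaginary, and
\[
|\chi|^2\asymp\mu^2(r_h-r)+\Omega^2,\qquad \mu^2|f|\le|\chi|^2\le C\mu^2,\qquad (\chi^2)',\ (\chi^2)''=O(\mu^2).
\]
Hence $H=O(\mu^2|\chi|^{-2})$ and $H'=O(\mu^4|\chi|^{-4})$. By (\ref{g}),
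\[
\int|g||d\xi|\le C\int_0^\infty\frac{\mu^2\,dy}{(\mu^2y+\Omega^2)^{3/2}}=\frac{2C}\Omega .
\]
By Lemma~\ref{l:gron} with $\tilde g=0$, the solution of Proposition~\ref{p:amp} has $|A|\ge\frac12$ on the whole interval. On the other hand, $\chi\to i\Omega$ as $r\to r_h$. So $\psi_h$ stays bounded and $\partial_\xi\psi_h/\psi_h\to-1$, which means that $A_h\to0$. The two solutions are not proportional.
\end{proof}

\section{Quasi-resonance}\label{s5}

\subsection{The second kind aether black hole}

For the metric (\ref{second}), the substitution $r=\frac{r_0}2(1+x\sin\phi)$ evaluates $\tau$, and we have
\begin{equation}\label{explicit}
r_h=\frac{r_0}2(1+x),\qquad \kappa=\frac{2x}{r_0(1+x)^2},\qquad
\tau=\frac{r_0}2\Big(\frac\pi2+\arcsin\frac1x+\sqrt{x^2-1}\Big).
\end{equation}

\begin{theorem}\label{th:second}
Take any second kind black hole and any $l$ and $e$. Put
\[
\omega_\infty=\frac{eQ}{r_h}+T_H\ln s^2,
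\]
where $(s^2,\alpha)=(2,\frac12)$ for $x>1$ and $(s^2,\alpha)=(4,\frac23)$ for $x=1$.

(a) If $\omega_\infty>0$, then for every large integer $n$ there is a quasi-resonance with
\begin{equation}\label{ladder}
\mu_n=\frac\pi\tau\Big(n+\frac12\Big)+O(n^{-\alpha}),\qquad \omega_n=\omega_\infty+O(n^{-\alpha}).
\end{equation}
It is the endpoint, as $\mu$ increases to $\mu_n$, of an analytic branch of simple quasi-normal frequencies with $d\omega/d\mu=2i\kappa\tau/\pi+O(n^{-\alpha})$.

(b) Above some field mass these are the only quasi-resonances of positive frequency. If $\omega_\infty<0$, there are none above some field mass.
\end{theorem}

\begin{proof}
Let $\bar\mu_n=(n+\frac12)\pi/\tau$ and $\mu=\bar\mu_n+z$, with $z$ complex and $|z|<\pi/4\tau$. By (\ref{quant}),
\[
\frac W{sN}=e^{\pi(\omega-\omega_\infty)/\kappa}-e^{2i\tau z}+O(n^{-\alpha}).
\]
In the disc $|\omega-\omega_\infty|<3\kappa/4$ the leading part has only the simple zero $\omega_\infty+2i\kappa\tau z/\pi$. By Rouch\'e's theorem $W$ has exactly one zero in this disc. It is holomorphic in $z$, and
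\[
\omega(z)=\omega_\infty+\frac{2i\kappa\tau}\pi z+O(n^{-\alpha}).
\]
Cauchy's estimate gives the stated derivative for $|z|\le\pi/8\tau$. For real $z$ in this range, $\im\omega$ is therefore strictly increasing. It vanishes exactly once, at some $z=O(n^{-\alpha})$. This proves (a).

By Proposition~\ref{p:high} with $\varepsilon=1$, all quasi-resonances of large mass have bounded frequency. For them (\ref{quant}) gives $e^{\pi\Omega/\kappa}+se^{2i\mu\tau}=O(\mu^{-\alpha})$. Comparing moduli and phases, $(\omega,\mu)$ lies within $O(\mu^{-\alpha})$ of some $(\omega_\infty,\bar\mu_n)$. This is impossible if $\omega_\infty<0$. If $\omega_\infty>0$, the uniqueness just proved gives (b).
\end{proof}

At least one of the charges $\pm e$ has $\omega_\infty>0$. Counting both signs of the frequency, every second kind black hole therefore has infinitely many quasi-resonances for every $l$ and $e$. For the Schwarzschild black hole with $r_0=2M$, (\ref{ladder}) reads
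\begin{equation}
M\mu_n=n+\frac12+O(n^{-2/3}),\qquad M\omega_n=\frac{\ln2}{4\pi}+O(n^{-2/3}).
\end{equation}
From (\ref{explicit}), $d\tau/dx=r_0\sqrt{x^2-1}/2x$. Of two black holes with the same $r_0$, the one with larger $x$ thus has smaller $\mu_n$ for all large $n$. In this sense the critical masses decrease with $c_{13}$ and increase with $c_{14}$ and $|Q|$. The first of these trends was seen for the fundamental mode in \cite{Xiong}.

\subsection{The first kind aether black hole with an inner horizon}

We now assume
\begin{equation}\label{range}
0<|Q|<\frac{r_0}2,\qquad 0\le b<\frac{4Q^6}{27r_0^2}.
\end{equation}
This includes every non-extremal Reissner-Nordstr\"om black hole ($b=0$). For each $c_{13}<1$, it also includes all $|Q|$ close enough to $r_0/2$. For $0<E<1$, let $t_1$ be the largest zero of $f-E^2$, and define
\begin{equation}
S(r)=\int_0^r\frac{\sqrt{f-E^2}}f\,dr,\qquad \Sigma(E)=S(t_1).
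\end{equation}
The integral is taken in the upper half-plane, and the root is positive for $r>t_1$.

\begin{theorem}\label{th:first}
Assume (\ref{range}). The equation $\re\Sigma(E)=0$ has a unique solution $E_*\in(0,1)$, and $\Sigma(E_*)=-i\tau_*$ with $\tau_*>0$. For any $l$ and $e$, and every large integer $n$, there is a quasi-resonance $(\omega_n,\mu_n)$ such that
\[
\mu_n=\frac{\pi n}{\tau_*}+O(\ln n),\qquad \omega_n=E_*\mu_n+O(\ln n),\qquad \mu_{n+1}-\mu_n\to\frac\pi{\tau_*}.
\]
For $b=0$ both errors are $O(1)$.
\end{theorem}

\begin{proof}
\emph{Step 1: the number $E_*$.} Let $b>0$ and $0\le E<1$. By (\ref{range}), the quartic $r^4(f-E^2)$ is negative at $0$, positive at $2Q^2/3r_0$, negative at $r_0/2$ and positive at $\pm\infty$. So its zeros $t_j$ are real and simple, and $S$ is holomorphic without critical points in the upper half-plane. Calling the zeros $r_j$ at $E=0$, we have for $E>0$
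\[
t_4<r_4<0<r_3<t_3<\frac{2Q^2}{3r_0}<t_2<r_2<\frac{r_0}2<r_1=r_h<t_1 .
\]
For $b=0$ only $t_2,r_2,r_1,t_1$ remain. We then set $t_3=0$ and omit all terms with $r_3$ or $r_4$.

The root $\sqrt{f-E^2}$ has phase $i$ on $(t_2,t_1)$, phase $-1$ on $(t_3,t_2)$ and phase $-i$ on $(t_4,t_3)$. Integrating along the real axis and collecting half-residues gives
\[
\re\Sigma=\pi ED-J(E),\qquad D=\frac1{f'(r_1)}+\frac1{f'(r_2)}-\frac1{f'(r_3)},\qquad
J=\int_{t_3}^{t_2}\frac{|f-E^2|^{1/2}}f\,dr .
\]
The residues of $1/f$ sum to $r_0$. Also $f'(r_4)<0$, and
\[
f'(r_3)=\frac{4r_3^2-3r_0r_3+2Q^2}{r_3^3}>\frac4{r_3}>\frac{24}{r_0}.
\]
Hence $D=r_0-1/f'(r_4)-2/f'(r_3)>11r_0/12$. Next, $J(0)>0$ and $J'<0$. The integrand of $J$ is at most $1/2E$, so $J(\frac12)\le r_0/2<\pi D/2$. It follows that $\re\Sigma'>0$, and that $\re\Sigma$ has a unique zero $E_*$, which lies in $(0,\frac12)$.

\emph{Step 2: the paths.} Put $E=E_*$ and $u=\re S$, so that $u(0)=u(t_1)=0$. The phases above give the signs of $u$ on the real axis. It vanishes on $(r_4,r_3)$, or only at $0$ if $b=0$, and on $(r_1,t_1]$. It is positive for $r>t_1$ and negative elsewhere.

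On the intervals where $u=0$ we have $\im S'>0$ away from $0$ and $t_1$, so $u<0$ just above them. Near each $r_j$, $u$ is an affine function of $\arg(r-r_j)$ plus $O(\im r)$, and it is negative there too. At the remaining points,
\[
S\simeq\frac{ir^3}{3\sqrt b}\ \ (b>0),\qquad S\simeq-\frac{r^2}{2|Q|}\ \ (b=0),\qquad S-\Sigma\simeq c\,(r-t_1)^{3/2}.
\]
So the zero set of $u$ has four ends. Two are at $0$, in the directions $\pi/3$ and $2\pi/3$, or $\pi/4$ and $3\pi/4$ if $b=0$. One is at $t_1$, in the direction $\pi/3$. One is at infinity, by (\ref{mono}).

By Lemma~\ref{l:level}, the right end at $0$ is joined to $t_1$. Along this arc $S$ moves monotonically down the imaginary axis, so $\tau_*>0$. We assign $\arg S=-\pi/2$ to it. The left end is joined to infinity and has $\arg S=\pi/2$. Tilting this second arc as in Lemma~\ref{l:path} gives a path $\mathcal C$ from infinity to $0$ which satisfies (\ref{prog}) at $E_*$.

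Now let $\omega,\mu$ be real with $\omega-E_*\mu=O(\ln\mu)$. The coefficients of $\chi^2/\mu^2$ tend to those of $f-E_*^2$, and its zeros stay real and simple. Let $t$ be the largest one, $\xi=\int_0^r\chi\,dr/f$ with $\chi>0$ for $r>t$, and $\Xi=\xi(t)$. Since $\Xi/\mu$ is analytic in $\omega/\mu$ and $1/\mu$,
\begin{equation}\label{Xi}
\Xi=\mu\,\Sigma(\omega/\mu)+\Sigma_1+o(1)
\end{equation}
with a constant $\Sigma_1$. In particular $\re\Xi=O(\ln\mu)$. Consider the polygon in the $\xi$ plane with vertices
\begin{equation}\label{poly}
0,\qquad \xi_1=\tfrac i2\im\Xi,\qquad \xi_2=\xi_1+\re\Xi,\qquad \Xi .
\end{equation}
After division by $\mu$ it tends to the segment $[0,-i\tau_*]$. The function $\xi/\mu$ is a local coordinate along the arc from $0$ to $t_1$. Suitable powers of $\xi/\mu$ and $(\xi-\Xi)/\mu$ are local coordinates at its ends. All of these depend continuously on the parameters. So for large $\mu$ the polygon lifts to a path from $0$ to $t$ close to that arc.

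\emph{Step 3: the outgoing solution.} Follow $\mathcal C$ to $|\xi|\asymp1$, turn clockwise, and follow (\ref{poly}) to $\xi_1$. This path is reflecting. As in Proposition~\ref{p:amp}, $\int|g||d\xi|=O(1/\mu)$ on its part $|r|\ge\delta$. We claim that $\psi_\infty$, normalized by $v^0=(1,0)$, has at $\xi_1$
\begin{equation}\label{ampinf}
A_\infty=1+o(1),\qquad B_\infty=-is(\mu)[1+o(1)],
\end{equation}
where $s(\mu)=\sqrt2$ for $b=0$, and $s(\mu)$ is a positive multiple of $\mu^{-2/3}$ for $b>0$.

For $b=0$ we have $q=\mathrm{const}\cdot\xi^{1/4}[1+O(r)]$. So (\ref{local}) holds with $\nu=\frac14$ and $\alpha=\frac12$, and Lemma~\ref{l:refl} proves the claim.

For $b>0$ we have, near the origin,
\[
q=\mathrm{const}\cdot\Big[1-\frac{Q^2r^2}{4b}+O(r^3)\Big],\qquad
r^2=-\Big(\frac{3\sqrt b\,\xi}\mu\Big)^{2/3}[1+O(r^2)].
\]
The sign follows from $\arg\xi\simeq3\arg r-3\pi/2$. By (\ref{g}),
\[
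g=-\frac29\,\beta\,\xi^{-4/3}+O\Big(\frac1{\mu|\xi|}\Big),\qquad \beta=\frac{Q^2}{4b}\Big(\frac{3\sqrt b}\mu\Big)^{2/3}.
\]
Hence $\int|g||d\xi|=O(\mu^{-2/3})$, and Lemma~\ref{l:gron} gives $v=(1,0)+O(\mu^{-2/3})$. By (\ref{sys}), $dB/d\xi=-\frac12ge^{2\xi}(v_1+v_2)$. Since $e^{2\xi}$ is bounded on the path,
\[
B_\infty=\frac\beta9\int\xi^{-4/3}e^{2\xi}d\xi+O\Big(\frac{\ln\mu}\mu\Big)
=-i\,\frac{2^{4/3}\pi\beta}{9\,\Gamma(4/3)}+O\Big(\frac{\ln\mu}\mu\Big).
\]
Here we extended the path to $-i\infty$, at a cost $O(1/\mu)$, and deformed it into a clockwise Hankel contour. This proves (\ref{ampinf}).

From now on we restrict the parameters by $|e^{2\Xi}|\asymp s(\mu)$. The segment $[\xi_1,\xi_2]$ has length $O(\ln\mu)$. On it $g=O(\mu^{-2})$ and $e^{\pm2\xi}=O(\mu^{2/3})$. By (\ref{sys}) the amplitudes change along it by $O(\mu^{-4/3}\ln\mu)=o(s)$. So (\ref{ampinf}) holds at $\xi_2$ as well.

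\emph{Step 4: the ingoing solution.} Use the variable $\hat\xi=\Xi-\xi$. As $r$ increases from $r_h$ to $t$, it descends from $i\infty$ along $\arg\hat\xi=\pi/2$. A multiple of $\psi_h$ has $v^0=(1,0)$ with respect to $\hat\xi$. Turn clockwise at $|\hat\xi|=1$ and follow (\ref{poly}) back to $\xi_2$. This path is reflecting for $\hat\xi$. Near $t$ we have $q=\mathrm{const}\cdot\hat\xi^{1/6}[1+O(r-t)]$, so
\[
g=\Big(\frac19-\frac14\Big)\hat\xi^{-2}+O\big(\mu^{-2/3}|\hat\xi|^{-4/3}\big).
\]
Away from $t$, up to and including $r_h$, (\ref{g}) gives $g\,d\xi/dr=O(1/\mu)$. Lemma~\ref{l:refl} with $\nu=\frac13$ gives the amplitudes $(1,-i)+o(1)$ with respect to $\hat\xi$. With respect to $\xi$ they are
\[
A_h=-ie^{-\Xi}[1+o(1)],\qquad B_h=e^{\Xi}[1+o(1)].
\]
By (\ref{wr}) and (\ref{ampinf}),
\begin{equation}\label{quant2}
W=N\big[1+s(\mu)e^{-2\Xi}+o(1)\big],
\end{equation}
where $N$ is continuous and has no zeros.

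\emph{Step 5: the zeros.} Put $\bar\mu_n=(n+\frac12)\pi/\tau_*$ and $(\omega,\mu)=(E_*\bar\mu_n+y_1,\ \bar\mu_n+y_2)$. Define
\[
z=2\Sigma'(E_*)(y_1-E_*y_2)-2i\tau_*y_2+2\Sigma_1-\ln s(\bar\mu_n).
\]
Since $\re\Sigma'>0$, the map $y\mapsto z$ is an affine bijection from $\mathbb R^2$ to $\mathbb C$. Its linear part is independent of $n$. On the disc $|z|\le1$ we have $y=O(\ln n)$, and $y=O(1)$ if $b=0$. There (\ref{Xi}) gives $s(\mu)e^{-2\Xi}=-e^{-z}[1+o(1)]$. So the restriction of Step 3 holds, and (\ref{quant2}) becomes
\[
W=N\,[1-e^{-z}+o(1)] .
\]
For large $n$, therefore, $W$ has winding number one around $|z|=1$. By continuity the same is true of $W(\omega-i\eta,\mu)$ for every small $\eta>0$. This function then has a zero in the disc, which is a quasi-normal mode with damping rate exactly $\eta$. A limit point as $\eta\to0$ is a quasi-resonance $(\omega_n,\mu_n)$.

This point has $z=o(1)$. Also $\ln s(\bar\mu_{n+1})-\ln s(\bar\mu_n)\to0$. So consecutive values of $y$ differ by $o(1)$, which gives the limit of the spacing.
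\end{proof}

\subsection{The weakly charged first kind aether black hole}

\begin{theorem}\label{th:none}
Take a first kind black hole with $b>|Q|^3(r_0-|Q|)$, and any $l$ and $e$. There are $\varepsilon>0$ and $\mu_0$ such that no quasi-resonance has $\mu\ge\mu_0$ and $\omega<\varepsilon\mu$.
\end{theorem}

\begin{proof}
Proposition~\ref{p:high} excludes $\Omega\ge\Omega_0$. The remaining positive frequencies are bounded. For them (\ref{quant}) holds with $s=0$, and $e^{\pi\Omega/\kappa}$ is bounded away from zero.
\end{proof}

The hypothesis holds for $Q=0$ and every $c_{13}>0$. It also holds for the two first kind backgrounds on which quasi-resonances were computed in \cite{Xiong}, namely $Q=0.1r_0$ with $c_{13}=0.5$ and $0.95$.

The theorem does not exclude quasi-resonances of moderate mass. In fact, for given $l$, $e$ and $K$, a first kind black hole has at least $K$ of them once $c_{13}$ and $|Q|$ are small enough. To see this, take $K$ of the Schwarzschild branches in Theorem~\ref{th:second}. Since $W$ depends continuously on $b$ and $Q$, Rouch\'e's theorem preserves each branch, and $\im\omega$ still changes sign along it.

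\section{Discussion}\label{s6}

We have proved the existence of infinitely many quasi-resonances, in every multipole, for all second kind black holes and for the first kind black holes (\ref{range}). The Schwarzschild and non-extremal Reissner-Nordstr\"om black holes are special cases.

At large field mass these modes are governed by the interior geometry. For the second kind, the spacing of the critical masses measures the proper time $\tau$, and the limiting frequency measures the reflection coefficient $s$ of the singularity. This coefficient depends only on the leading power of $f$ at $r=0$. That is why $\ln2$ jumps to $\ln4$ at $x=1$, so that the limits $x\to1$ and $n\to\infty$ do not commute. The $r^{-4}$ term of the first kind makes the singularity reflectionless at leading order, and this removes the low frequency sequence.

Several questions remain open. Our formulas are asymptotic, and we have not identified $n$ with the overtone number at $\mu=0$. For first kind black holes outside (\ref{range}) and away from Schwarzschild, including the two examples of \cite{Xiong}, existence still rests on numerical evidence. Theorem~\ref{th:none} leaves open the range $\varepsilon\mu\le\omega<\mu$, and excluding it would show that the critical masses of those black holes are bounded. It would also be interesting to extend the method to rotating black holes.

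\end{document}
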